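\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oPi}{\overline{\Pi}}

\title{Bloch's conjecture for correspondences in families of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Consider a family of regular surfaces with rationally connected fibered square, and a relative correspondence which annihilates the holomorphic $2$-forms of the fibers. Voisin proved that its action on $0$-cycles of degree $0$ is nilpotent. We prove that this action is zero, as Bloch's conjecture predicts. This follows from a vanishing criterion for correspondences between two arbitrary smooth projective families. We also extend the nilpotence theorem to fibered squares whose maximal rationally connected quotient has a finite dimensional motive.
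\end{abstract}

\section{Introduction}

This paper strengthens the main theorem of \cite{voisin} in two directions. We replace nilpotence by vanishing in the conclusion, and we relax the assumptions on the fibers and on the total space.

We work over $\mathbb{C}$, and Chow groups and cohomology have rational coefficients. For $X$ smooth projective and connected, $CH_0(X)_{alb}$ is the group of $0$-cycles with trivial degree and trivial Albanese invariant. The problem we study is the following.

\begin{conj}\label{bloch} {\rm (Bloch \cite{bloch})}
Let $Y$ be a smooth projective variety, $S$ a smooth projective surface and $\Gamma\in CH^2(Y\times S)$. If $[\Gamma]^*$ is zero on $H^{2,0}(S)$, then $\Gamma_*$ is zero on $CH_0(Y)_{alb}$.
\end{conj}

When $p_g(S)=0$, this is classical for surfaces not of general type \cite{bkl}. A proof for all surfaces with $p_g=0$ is given in the recent preprint \cite{openai}, which also discusses earlier announcements. We do not use that result, and our concern is the case $p_g>0$, where the conjecture is open. It is known there for special kinds of correspondences, such as many automorphisms of $K3$ surfaces (see \cite{chenli} and its references), and correspondences defined on suitable universal families of complete intersections \cite{genhodge}, \cite{flv}. If $Y=S$ has a finite dimensional motive, Kimura \cite{kimura} gives the nilpotence of $\Gamma_*$.

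By a \emph{family} we mean a smooth projective morphism with connected fibers of positive dimension, over a smooth connected quasi-projective variety $B$. The restriction of a cycle $\Gamma$ to the fiber over $t\in B$ is written $\Gamma_t$. Our starting point is the following theorem.

\begin{theo}\label{old} {\rm (Voisin \cite[Theorem 0.3]{voisin})}
Let $\cS\to B$ be a family of surfaces with $h^{1,0}=0$, such that a smooth projective completion of $\cS\times_B\cS$ is rationally connected. If $\Gamma\in CH^2(\cS\times_B\cS)$ annihilates the spaces $H^{2,0}(\cS_t)$, then every $\Gamma_{t*}$ is nilpotent on $0$-cycles of degree $0$.
\end{theo}

Nilpotence settles Conjecture \ref{bloch} for projectors. It does not settle it for other correspondences, and it has no meaning for correspondences between different varieties.

Let now $\cY\to B$ and $\cX\to B$ be two families, and let $n$ be the relative dimension of $\cX$. Let $W$ be a smooth projective completion of $\cW:=\cY\times_B\cX$. The group $CH_0(W)$ does not depend on this choice. Our main result makes no assumption on the geometry of $W$ or of the fibers.

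\begin{theo}\label{main}
Let $\Gamma\in CH^2(\cY\times_B\cX)$, $t\in B$ and $z\in CH_0(\cY_t)_{alb}$. Suppose that:

(1) The map $[\Gamma_t]^*:H^{n,n-2}(\cX_t)\to H^{2,0}(\cY_t)$ is zero.

(2) For every $z'\in CH_0(\cX_t)_{alb}$, the cycle $z\times z'$ vanishes in $CH_0(W)$.

\noindent Then $\Gamma_{t*}z=0$ in $CH^2(\cX_t)$.
\end{theo}

Thus rational equivalences in the total space, which are often easy to find, produce rational equivalences inside one fiber. In the next statement, the MRC quotient of $W$ is the base of its maximal rationally connected fibration.

\begin{coro}\label{vanishing}
Let $\cX=\cS$ be a family of surfaces. Conjecture \ref{bloch} holds for $\Gamma_t$, for every $\Gamma\in CH^2(\cY\times_B\cS)$ and every $t\in B$, in each of the following cases:

(a) $CH_0(W)_{alb}=0$. This holds for instance if $W$ is rationally connected.

(b) $\cY$ is a family of surfaces, $h^{1,0}(\cS_t)=0$, and the MRC quotient of $W$ has dimension at most $3$.

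\noindent In particular, the map $\Gamma_{t*}$ of Theorem \ref{old} is zero on $0$-cycles of degree $0$.
\end{coro}

\begin{rema}{\rm The integral Albanese kernel is torsion free \cite{roitman}, so the corollary also holds with integral coefficients. Replacing $3$ by $4$ in (b) would allow $B$ to be a point. It would therefore prove Conjecture \ref{bloch} for all surfaces $Y$ and all regular surfaces $S$.}
\end{rema}

Section \ref{sec2} deals with fibered products which are not rationally connected. Besides case (b), we prove there that nilpotence persists for MRC quotients of arbitrary dimension, provided that their motive is finite dimensional.

\begin{theo}\label{nilp}
Let $\cY=\cX=\cS$ be a family of surfaces and $\Gamma\in CH^2(\cS\times_B\cS)$. Suppose that:

(1) $[\Gamma_t]^*$ is zero on $H^{2,0}(\cS_t)$.

(2) A correspondence induces a surjection $CH_0(V)\to CH_0(W)$, where $V$ is smooth projective and each connected component of $V$ is a surface or has a finite dimensional motive in the sense of \cite{kimura}.

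\noindent Then $\Gamma_{t*}$ is nilpotent on $CH_0(\cS_t)_{alb}$ for every $t\in B$.
\end{theo}

Assumption (2) holds, for example, when the MRC quotient of $W$ is rationally dominated by a product of curves. The theorem contains both Theorem \ref{old}, where $V$ is a point, and Kimura's nilpotence for surfaces, where $B$ is a point. Theorems \ref{main} and \ref{nilp} apply as follows to surfaces moving in an arbitrary ambient variety.

\begin{coro}\label{zeroloci}
Let $M$ be a connected smooth projective variety and $E$ a vector bundle of rank $\dim M-2$. Let $B$ be a dense open subset of a linear subspace of $H^0(M,E)$, such that the zero schemes $\cS_t$, $t\in B$, are smooth connected surfaces. Suppose that two general points of $M$ lie on some $\cS_t$. Let $\Gamma\in CH^2(\cS\times_B\cS)$ annihilate $H^{2,0}(\cS_t)$. Then, for every $t\in B$:

(i) $\Gamma_{t*}$ vanishes on the kernel of $CH_0(\cS_t)_{alb}\to CH_0(M)$.

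(ii) If $M$ is rationally dominated by a smooth projective variety with finite dimensional motive, then $\Gamma_{t*}$ is nilpotent on $CH_0(\cS_t)_{alb}$.
\end{coro}

For complete intersections in varieties with finite dimensional motive, related results are due to Laterveer, Nagel and Peters \cite{lnp}. Here no ampleness is required, and (i) asks nothing of the motive of $M$.

Section \ref{sec3} concerns the transcendental Chow motive $t_2$ of \cite{kmp}. We write $H^2=NS\oplus H^2_{tr}$, where $H^2_{tr}$ is the smallest rational sub-Hodge structure whose complexification contains $H^{2,0}$.

\begin{theo}\label{motives}
Let $\cS$ and $\cS'$ be families of surfaces over $B$. Suppose that each of $\cS\times_B\cS$, $\cS\times_B\cS'$, $\cS'\times_B\cS'$ falls under case (a) or (b) of Corollary \ref{vanishing}. Suppose that at a very general point $t_0$ there is a monodromy equivariant isomorphism of Hodge structures $H^2_{tr}(\cS_{t_0})\cong H^2_{tr}(\cS'_{t_0})$. Then this isomorphism is algebraic, and $t_2(\cS_t)\cong t_2(\cS'_t)$ for every $t\in B$.
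\end{theo}

We do not prove Conjecture \ref{bloch} in general. The natural next step would be to impose rational connectedness on $\cS$ rather than on $\cS\times_B\cS$. We show in Section \ref{sec4} that the resulting statement is equivalent to the whole conjecture.

\section{Proof of the vanishing theorem}\label{sec1}

The proof of Theorem \ref{old} in \cite{voisin}, which builds on \cite{genhodge}, uses the Leray spectral sequence and the Lefschetz theorem on $(1,1)$-classes to replace $\Gamma$ by a cycle homologous to $0$ on $W$. We keep this step. We add to it that the Abel--Jacobi invariant on $W$ can be removed as well, whatever $W$ is (Proposition \ref{key}). The Bloch--Srinivas argument can then be applied on a single fiber. In a related direction, Lu \cite{lu} proves the generalized Franchetta conjecture for universal $K3$ surfaces which are rationally connected.

For smooth projective varieties $U$ and $V$, a \emph{$0$-correspondence} from $U$ to $V$ is an element $\Theta\in CH^{\dim V}(U\times V)$. It induces a map $\Theta_*:CH_0(U)\to CH_0(V)$ which preserves Albanese kernels, and degree preserving maps $\Theta^*$ on $CH^*$ and $H^*$. We denote by $CH^2(V)_{AJ}$ the group of cycles homologous to $0$ whose Abel--Jacobi invariant vanishes in
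$$J^3(V)_\Q=H^3(V,\mathbb{C})/\bigl(F^2H^3+H^3(V,\Q)\bigr).$$
The following lemma is essentially contained in \cite{bs}.

\begin{lemm}\label{BS}
Let $\Theta$ be a $0$-correspondence from $U$ to $V$ with $\Theta_*=0$ on $CH_0(U)$. Then $\Theta^*$ is zero on $CH^2(V)_{AJ}$, and it maps Hodge classes of degree $4$ to algebraic classes.
\end{lemm}

{\bf Proof.} By \cite[Proposition 1]{bs}, $\Theta$ is supported on $D\times V$ for some divisor $D\subset U$. If $j:\widetilde D\to U$ is a desingularization of $D$, we can write $\Theta=(j\times Id)_*\Theta'$. Then $\Theta^*=j_*\circ\Theta'^*$, and $\Theta'^*$ maps $CH^2(V)$ to $CH^1(\widetilde D)$, compatibly with cycle classes and Abel--Jacobi invariants. On $\widetilde D$, a $\Q$-divisor with trivial class and trivial Abel--Jacobi invariant is rationally equivalent to $0$, and Hodge classes of degree $2$ are algebraic.
\cqfd

We next construct a relative correspondence which isolates the Albanese kernel. It is a simple substitute for Murre's projectors \cite{murre}; we do not need it to be idempotent as a cycle.

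\begin{lemm}\label{proj}
Let $\cX\to B$ be a family of relative dimension $n$. There is a cycle $\pi^{\cX}\in CH^n(\cX\times_B\cX)$ with the following properties:

(i) For every $t$, the map $\pi^\cX_{t*}$ is a projector of $CH_0(\cX_t)$ onto $CH_0(\cX_t)_{alb}$.

(ii) For every $t$, the map $(\pi^\cX_t)^*$ is the identity on $CH^2(\cX_t)$, and is zero on $H^0(\cX_t)$ and $H^1(\cX_t)$.

(iii) For very general $t$, the map $(\pi^\cX_t)^*$ on $H^2(\cX_t)$ is the projector onto $H^2_{tr}(\cX_t)$ with kernel $NS(\cX_t)$.
\end{lemm}

{\bf Proof.} Call a cycle $\epsilon\in CH^n(X\times X)$, where $X$ is a fiber, \emph{degenerate} if it is supported on the product of $X$ with a closed subset of dimension at most $1$. Equivalently,
\begin{equation}\label{degenerate}
\epsilon=(Id\times i)_*\delta,\qquad \delta\in CH^1(X\times C),
\end{equation}
for a morphism $i:C\to X$ from a smooth projective curve, possibly disconnected. We then have $\epsilon_*=i_*\delta_*$ and $\epsilon^*=\delta^*i^*$. A connected curve has trivial Albanese kernel, trivial $CH^2$, and its $H^2$ is of type $(1,1)$. Hence
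\begin{equation}\label{kills}
\epsilon_*CH_0(X)_{alb}=0,\qquad \epsilon^*CH^2(X)=0,\qquad \epsilon^*H^2_{tr}(X)=0.
\end{equation}

Let $X$ be a very general fiber and put $K=H^0(X)\oplus H^1(X)\oplus NS(X)$. Choose $i:C\to X$ with $i^*$ injective on $K$. One can take a smooth complete intersection of ample divisors, together with the normalizations of finitely many curves separating the classes in $NS(X)$. By semisimplicity of polarizable Hodge structures, $i^*_{\mid K}$ has a left inverse $H^*(C)\to K$ which is a graded morphism of Hodge structures. This left inverse is a Hodge class of degree $2$ on $X\times C$, so it is the class of a $\Q$-divisor $\delta$. The cycle (\ref{degenerate}) then acts as the identity on $K$.

By the countability of the components of the relative Hilbert schemes, such data $(C,i,\delta)$ exist in family over a finite \'etale cover of a dense open set $B^0\subset B$. Push the resulting cycle forward to $B^0$, divide by the degree of the cover, and extend it over $B$. We get $\epsilon\in CH^n(\cX\times_B\cX)$ such that $\epsilon_t^*$ is the identity on $NS(\cX_t)$ for very general $t$. It is the identity on $H^0\oplus H^1$ for all $t$, because it defines a morphism of local systems. Over $B^0$, the cycle $\epsilon$ is supported on $\cX\times_B\cC$, where $\cC$ is a closed subset of $\cX_{\mid B^0}$ with fibers of dimension at most $1$.

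We claim that $\epsilon_t$ is degenerate for every $t\in B$. After pulling back to a smooth connected curve whose image contains $t$ and meets $B^0$, we may suppose that $B$ is a curve. Let $\overline\cC$ be the closure in $\cX$ of the components of $\cC$ which dominate $B$. All its fibers have dimension at most $1$. By the localization sequence, $\epsilon$ is the sum of a cycle supported on $\cX\times_B\overline\cC$ and of cycles supported in fibers. The latter restrict to $0$ on every fiber, which proves the claim.

By (\ref{kills}), $(\Delta-\epsilon)_{t*}$ is the identity on $CH_0(\cX_t)_{alb}$. Since $(\Delta-\epsilon)_t$ acts as zero on $H^0$ and $H^1$, it sends all $0$-cycles to cycles of degree $0$, and cycles of degree $0$ into the Albanese kernel. Therefore
$$\pi^\cX:=(\Delta-\epsilon)\circ(\Delta-\epsilon)$$
satisfies (i). Properties (ii) and (iii) follow from (\ref{kills}) and the choice of $\epsilon$.
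\cqfd

We return to $p:\cW=\cY\times_B\cX\to B$, and choose $W$ so that $W\setminus\cW$ is a divisor, possibly empty. The relative product of $\pi^\cY$ and $\pi^\cX$ is a cycle $\Pi$ on $\cW\times_B\cW$, with $\Pi_t=\pi_t^\cY\times\pi_t^\cX$. It acts on $CH^*(\cW)$ and $H^*(\cW)$ by
$$\Pi^*a=pr_{1*}(\Pi\cdot pr_2^*a),$$
and this action commutes with restriction to the fibers.

Choose a smooth projective completion of $\cW\times_B\cW$ on which the projections extend to morphisms $q_1,q_2$ to $W$. Extending $\Pi$ to it and pushing forward by $(q_1,q_2)$ gives a $0$-correspondence $\oPi$ from $W$ to $W$. Since $pr_1$ is proper, we have $q_1^{-1}(\cW)=\cW\times_B\cW$. Consequently
\begin{equation}\label{compat}
(\oPi^*a)_{\mid\cW}=\Pi^*(a_{\mid\cW}),\qquad
\oPi_*(y,x)=\pi^\cY_{t*}y\times\pi^\cX_{t*}x,
\end{equation}
for $a$ in $CH^*(W)$ or $H^*(W)$, and for $(y,x)\in\cY_t\times\cX_t$.

\begin{lemm}\label{leray}
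The operator $(\Pi^*)^4$ is zero on $H^3(\cW)$, and on the kernel of the restriction map $H^4(\cW)\to H^0(B,R^4p_*\Q)$.
\end{lemm}

{\bf Proof.} The operator $\Pi^*$ is composed of a pull-back, a cup product and a Gysin map, all relative over $B$. It thus comes from an endomorphism of $Rp_*\Q$, and acts on the Leray spectral sequence of $p$. Its action on $E_2^{a,b}=H^a(B,R^bp_*\Q)$ is induced by $\Pi_t^*$.

If $b\leq3$, every K\"unneth summand of $H^b(\cY_t\times\cX_t)$ has a factor of degree at most $1$. By Lemma \ref{proj} (ii), $\Pi^*$ is therefore zero on $E_2^{a,b}$. Each of the two groups in the statement has a filtration stable under $\Pi^*$ whose graded pieces are subquotients of four such terms, with $b=0,1,2,3$.
\cqfd

The maps $[\Gamma_t]^*$ form a morphism of variations of Hodge structure. Hence assumption (1) of Theorem \ref{main} holds at every point of $B$ as soon as it holds at one.

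\begin{prop}\label{key}
Let $\Gamma\in CH^2(\cW)$ satisfy assumption (1) of Theorem \ref{main}. There is a cycle $Z\in CH^2(W)_{AJ}$ such that, for every $t\in B$,
$$Z_{t*}=\Gamma_{t*}:CH_0(\cY_t)_{alb}\to CH^2(\cX_t).$$
\end{prop}

{\bf Proof.} Take $t$ very general. By Lemma \ref{proj}, $\Pi_t^*[\Gamma_t]$ is the component of $[\Gamma_t]$ in $H^2_{tr}(\cY_t)\otimes H^2_{tr}(\cX_t)$. Up to a Tate twist, this component is a morphism of Hodge structures $H^2_{tr}(\cX_t)^\vee\to H^2_{tr}(\cY_t)$. By (1), its image has no $(2,0)$-part, so it lies in $NS(\cY_t)\cap H^2_{tr}(\cY_t)=0$. Thus $\Pi^*[\Gamma]$ vanishes on the fibers, and Lemma \ref{leray} gives
$$(\Pi^*)^5[\Gamma]=0\quad\text{in }H^4(\cW).$$

Let $j:\widetilde D\to W$ be a desingularization of $W\setminus\cW$. By \cite[8.2.8]{hodge3},
\begin{equation}\label{boundary}
{\rm Ker}\,\bigl(H^k(W)\to H^k(\cW)\bigr)=j_*H^{k-2}(\widetilde D).
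\end{equation}
Extend $(\Pi^*)^5\Gamma$ to a cycle $Z_0$ on $W$. By (\ref{boundary}) and semisimplicity, $[Z_0]$ is the image of a Hodge class of degree $2$ on $\widetilde D$, that is, of the class of a $\Q$-divisor $\lambda_0$. So $Z_1:=Z_0-j_*\lambda_0$ is homologous to $0$ on $W$.

We now use Lemma \ref{leray} in degree $3$. Together with (\ref{compat}) and (\ref{boundary}), it gives
$$(\oPi^*)^4H^3(W)\subset j_*H^1(\widetilde D).$$
The endomorphism $(\oPi^*)^4$ of $J^3(W)_\Q$ therefore takes its values in $j_*({\rm Pic}^0(\widetilde D)_\Q)$. Since Abel--Jacobi maps commute with correspondences, there is $\lambda_1\in{\rm Pic}^0(\widetilde D)_\Q$ such that
$$Z:=(\oPi^*)^4Z_1-j_*\lambda_1\in CH^2(W)_{AJ}.$$

The cycles $j_*\lambda_0$ and $j_*\lambda_1$ vanish on $\cW$, so $Z_{\mid\cW}=(\Pi^*)^9\Gamma$ by (\ref{compat}). Finally, let $t\in B$ be arbitrary. For $a\in CH^2(\cY_t\times\cX_t)$ and $z\in CH_0(\cY_t)_{alb}$, Lemma \ref{proj} (i) and (ii) give
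\begin{equation}\label{same}
(\Pi_t^*a)_*z=(\pi_t^\cX)^*\,a_*\,\pi^\cY_{t*}z=a_*z.
\end{equation}
Hence $Z_{t*}z=\Gamma_{t*}z$.
\cqfd

{\bf Proof of Theorem \ref{main}.} Write $z=\sum_k m_ky_k$, and let $\iota_k:\cX_t\to W$ be the map $x\mapsto(y_k,x)$. Consider the $0$-correspondence
$$\Theta=\sum_km_k\,{\rm Graph}(\iota_k)\circ\pi_t^\cX$$
from $\cX_t$ to $W$. It sends a point $x$ to $z\times\pi^\cX_{t*}x$, which is zero by (2) and Lemma \ref{proj} (i). Let $Z$ be given by Proposition \ref{key}. Lemma \ref{BS} shows that $\Theta^*Z=0$. On the other hand, by Lemma \ref{proj} (ii),
$$\Theta^*Z=(\pi_t^\cX)^*\Bigl(\sum_km_k\,\iota_k^*Z\Bigr)=Z_{t*}z=\Gamma_{t*}z.$$
This proves the theorem.
\cqfd

From now on, let
$$N\subset CH_0(W)$$
be the subspace spanned by the products $z\times z'$, with $z\in CH_0(\cY_t)_{alb}$, $z'\in CH_0(\cX_t)_{alb}$ and $t\in B$. Recall that $CH_0(W)$ is spanned by the points of any dense open set. So (\ref{compat}) shows that
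\begin{equation}\label{image}
N=\oPi_*CH_0(W),
\end{equation}
and that $N$ is already spanned by the products with $t$ in any dense open set of $B$. If $N=0$, assumption (2) of Theorem \ref{main} holds for all $t$ and $z$.

\medskip

{\bf Proof of Corollary \ref{vanishing} (a).} Each product $z\times z'$ is a combination of direct images of $z'$ under morphisms $\cS_t\to W$. Hence $N\subset CH_0(W)_{alb}=0$.
\cqfd

\section{Fibered products which are not rationally connected}\label{sec2}

We prove here Corollary \ref{vanishing} (b), Theorem \ref{nilp} and Corollary \ref{zeroloci}. Rational maps between smooth projective varieties act on $CH_0$ through the closures of their graphs. We first recall a standard fact.

\begin{lemm}\label{rc}
Let $\phi:W\dashrightarrow R$ be a dominant rational map of smooth projective varieties with rationally connected general fiber. Then $\phi_*:CH_0(W)\to CH_0(R)$ is an isomorphism, whose inverse is induced by a $0$-correspondence.
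\end{lemm}

{\bf Proof.} We may suppose that $\phi$ is a morphism. A multisection divided by its degree is a $0$-correspondence $\sigma$ from $R$ to $W$ with $\phi_*\sigma_*=Id$. All points of a general fiber are rationally equivalent, so $\sigma_*\phi_*w=w$ for general $w\in W$. Hence $\sigma_*\phi_*=Id$.
\cqfd

Case (b) of Corollary \ref{vanishing} follows from Theorem \ref{main} and the next proposition.

\begin{prop}\label{mrc}
Let $\cY$ and $\cX=\cS$ be families of surfaces, with $h^{1,0}(\cS_t)=0$. Let $\phi:W\dashrightarrow R$ be the maximal rationally connected fibration, with $R$ smooth and projective. If $\phi(\cY_t\times\cS_t)$ has dimension at most $3$ for general $t$, then $N=0$.
\end{prop}

{\bf Proof.} The map $\phi$ restricts to a proper morphism $W^0\to R^0$ between dense open sets \cite[IV.5]{kollar}. Fix a general $t$, write $Y=\cY_t$, $S=\cS_t$, and let $U=(Y\times S)\cap W^0$. The morphism $U\to R^0$ is proper, and its image has dimension less than $\dim U$. Thus each point $(y,x)\in U$ lies on a complete irreducible curve $C\subset U$ contracted by $\phi$.

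Embed $R$ in a projective space. The restriction of $\phi$ to $Y\times S$ is given by sections of a line bundle $L$ which have no common zero on $U$. As $S$ is regular, $L=p_1^*L_1\otimes p_2^*L_2$. Hence
$$0=L\cdot C=L_1\cdot p_{1*}C+L_2\cdot p_{2*}C.$$
Take a section of $L$ which is nonzero at $(y,x)$. By restriction, it gives a section of $L_1$ nonzero at $y$ and a section of $L_2$ nonzero at $x$. Both terms on the right are therefore nonnegative, and so both vanish.

If $p_2(C)$ is a curve, then $L$ has degree $0$ on $\{y\}\times p_2(C)$, and $\phi$ contracts this curve. Otherwise $p_1(C)$ is a curve, and $\phi$ contracts $p_1(C)\times\{x\}$. Thus, at each point of $U$, the differential of $\phi$ fails to be injective on the tangent space of one of the two factors. These are two closed conditions and $U$ is irreducible, so one of them holds everywhere.

Suppose that it is the condition on $S$. For general $y$, the map $\phi(y,\cdot):S\dashrightarrow R$ is then constant or factors through a smooth curve, so it annihilates $CH_0(S)_{alb}$. As $CH_0(Y)$ is spanned by general points, we get $\phi_*(z\times z')=0$ for all $z\in CH_0(Y)_{alb}$ and $z'\in CH_0(S)_{alb}$. The condition on $Y$ leads to the same conclusion by exchanging the factors. By Lemma \ref{rc}, $N=0$.
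\cqfd

{\bf Proof of Theorem \ref{nilp}.} Write $V=V_1\sqcup V_2$, where $V_1$ has a finite dimensional motive and $V_2$ is a union of surfaces. Let $\Theta=(\Theta_1,\Theta_2)$ be the given $0$-correspondence from $V$ to $W$. There is a $0$-correspondence $\Psi=(\Psi_1,\Psi_2)$ from $W$ to $V$ with
$$\oPi_*=\Theta_*\Psi_*\quad\text{on }CH_0(W).$$
This is the generic point argument of \cite{bs}. Let $k\subset\mathbb{C}$ be a countable algebraically closed field over which everything is defined, and view the generic point $\eta$ of $W_k$ as a complex point. By (2), $\oPi_*\eta=\Theta_*v$ for some $0$-cycle $v$. This relation holds over a finitely generated extension of $k(W)$. Specializing to a finite extension and taking the trace, we may suppose that it holds over $k(W)$. Let $\Psi$ be the closure of $v$. Then $\oPi-\Theta\circ\Psi$ is supported over a proper closed subset of the first factor, so it acts as zero on $CH_0(W)$.

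By Lemma \ref{BS}, it follows that
\begin{equation}\label{split}
\oPi^*=\Psi_1^*\Theta_1^*+\Psi_2^*\Theta_2^*\quad\text{on }CH^2(W)_{AJ}.
\end{equation}
A cycle of codimension $2$ which is homologous to $0$ on a surface is algebraically equivalent to $0$. So the second term in (\ref{split}) vanishes modulo algebraic equivalence.

Let $Z$ be given by Proposition \ref{key}. We now realize composition with $Z$ as a self-correspondence of $W$. Choose a smooth projective completion of $\cS\times_B\cS\times_B\cS$ on which the three projections to $\cW$ extend to morphisms $q_{12},q_{13},q_{23}$ to $W$, and put
$$A=(q_{13},q_{23})_*q_{12}^*Z.$$
This is a $0$-correspondence from $W$ to $W$. It is homologous to $0$, because $Z$ is. For $a\in CH^2(W)$ we have $A^*a=q_{13*}(q_{12}^*Z\cdot q_{23}^*a)$. By properness, $q_{13}^{-1}(\cW)=\cS\times_B\cS\times_B\cS$, whence
\begin{equation}\label{composition}
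(A^*a)_t=a_t\circ Z_t\quad\text{for every }t\in B.
\end{equation}

The self-correspondence $\Psi_1\circ A\circ\Theta_1$ of $V_1$ is homologous to $0$. By Kimura's nilpotence theorem \cite[Proposition 7.5]{kimura}, its $m$-th power is zero for some $m$. Hence
$$(A\circ\Theta_1\circ\Psi_1)^{m+1}=A\circ\Theta_1\circ(\Psi_1\circ A\circ\Theta_1)^m\circ\Psi_1=0.$$
The operators $\oPi^*A^*$ and $\Psi_1^*\Theta_1^*A^*$ preserve $CH^2(W)_{AJ}$ and respect algebraic equivalence. By (\ref{split}), they agree on $CH^2(W)_{AJ}$ modulo algebraic equivalence. Therefore
$$Z':=(\oPi^*A^*)^{m+1}Z$$
is algebraically equivalent to $0$ on $W$, and so is $Z'_t$ on $\cS_t\times\cS_t$. A self-correspondence algebraically equivalent to $0$ is nilpotent \cite{voevodsky}, \cite{remarks}. By (\ref{same}) and (\ref{composition}), $Z'_t$ acts on $CH_0(\cS_t)_{alb}$ as $(\Gamma_{t*})^{m+2}$. So $\Gamma_{t*}$ is nilpotent on this group.
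\cqfd

{\bf Proof of Corollary \ref{zeroloci}.} Let $H\subset H^0(M,E)$ be the linear span of $B$. The variety $\cS\times_B\cS$ is open in
$$\{(s,x,y)\in H\times M\times M,\ s(x)=s(y)=0\},$$
and by assumption it dominates $M\times M$. Its generic fiber over $M\times M$ is thus a nonempty open set of a vector space. By Lemma \ref{rc}, the map $CH_0(W)\to CH_0(M\times M)$ is an isomorphism. It sends $z\times z'$ to $i_*z\times i_*z'$, where $i$ is the inclusion of $\cS_t$ in $M$. If $i_*z=0$, then Theorem \ref{main} applies to $z$, which proves (i).

For (ii), let $M'\dashrightarrow M$ be dominant, where $M'$ has a finite dimensional motive. The motive of $V=M'\times M'$ is finite dimensional \cite{kimura}, and $CH_0(V)$ surjects onto $CH_0(M\times M)$. Lemma \ref{rc} then provides assumption (2) of Theorem \ref{nilp}.
\cqfd

Here is an example in which the MRC quotient of $W$ is that of the square of an arbitrary surface.

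\begin{coro}
Let $S_0$ be a smooth projective surface. Let $S\to S_0$ be the cyclic cover $u^d=f_0$, where $f_0\in H^0(S_0,L^d)$ has a smooth zero divisor and $h^0(S_0,L^d)\geq2$. Let $G$ be its Galois group, and let $\gamma=\sum a_gg\in\Q[G]$ satisfy $\sum a_g=0$. If $\gamma$ annihilates $H^{2,0}(S)$, then it annihilates $CH_0(S)_{alb}$.
\end{coro}

{\bf Proof.} Let $M=\mathbb{P}(\mathcal{O}\oplus L)$. Consider the smooth surfaces $cu^d=f$ in $M$, where $c\neq0$ and $f$ varies in a $2$-dimensional space containing $f_0$. Two general points of $M$ lie on one of them, and $G$ acts on this family. By Corollary \ref{zeroloci} (i), $\gamma$ annihilates the kernel of $CH_0(S)_{alb}\to CH_0(M)=CH_0(S_0)$. The group $CH_0(S)_{alb}$ is the sum of this kernel and of its $G$-invariant part, on which $\gamma$ acts by $\sum a_g=0$.
\cqfd

\section{On the transcendental motive of the fibers}\label{sec3}

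The vanishing of $N$ also gives an existence result for relative correspondences.

\begin{prop}\label{hodge}
Let $\cY$ and $\cX$ be families with $N=0$, and let $t_0\in B$ be very general. Every monodromy invariant Hodge class $\alpha\in H^2_{tr}(\cY_{t_0})\otimes H^2_{tr}(\cX_{t_0})$ is of the form $[\Gamma_{t_0}]$ with $\Gamma\in CH^2(\cY\times_B\cX)$.
\end{prop}

{\bf Proof.} By the global invariant cycle theorem \cite[4.1.1]{hodge2} and semisimplicity, $\alpha$ is the restriction of a Hodge class $\beta\in H^4(W)$. By (\ref{image}), $\oPi_*$ is zero on $CH_0(W)$, so $\oPi^*\beta$ is algebraic by Lemma \ref{BS}. Its restriction to the fiber over $t_0$ is $\Pi_{t_0}^*\alpha$, which equals $\alpha$ by Lemma \ref{proj} (iii).
\cqfd

{\bf Proof of Theorem \ref{motives}.} We have seen that $N=0$ for each of the three fibered products. By Poincar\'e duality and Proposition \ref{hodge}, the given isomorphism and its inverse are induced by cycles $\Gamma\in CH^2(\cS\times_B\cS')$ and $\Gamma'\in CH^2(\cS'\times_B\cS)$. The relative correspondence $\Lambda=\Gamma'\circ\Gamma-\Delta$ annihilates $H^{2,0}$ at $t_0$, hence at every $t$. By Theorem \ref{main}, $\Lambda_{t*}$ is zero on $CH_0(\cS_t)_{alb}$ for every $t$.

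By \cite[Theorem 7.4.3]{kmp}, for surfaces $S$ and $S'$ there is an isomorphism, compatible with composition,
$${\rm Hom}(t_2(S),t_2(S'))\cong CH^2(S\times S')/\mathcal{J},$$
where $\mathcal{J}$ is spanned by the subvarieties which fail to dominate one of the factors. Write
$$\Lambda_t=\Lambda_t\circ\pi_t^\cS+\Lambda_t\circ(\Delta-\pi_t^\cS).$$
The first term is zero on all of $CH_0(\cS_t)$, so it lies in $\mathcal{J}$ by \cite{bs}. The second lies in $\mathcal{J}$ because $\Delta-\pi_t^\cS=\epsilon_t\circ(2\Delta-\epsilon_t)$, with $\epsilon_t$ degenerate. Thus $\Gamma'_t\circ\Gamma_t$ is the identity of $t_2(\cS_t)$. In the same way, $\Gamma_t\circ\Gamma'_t$ is the identity of $t_2(\cS'_t)$.
\cqfd

\section{On families with rational total space}\label{sec4}

We finish by showing why our assumptions bear on the fibered product and not on $\cS$ itself.

\begin{prop}
Suppose that Conjecture \ref{bloch} holds for all the cycles $\Gamma_t$, where $\Gamma\in CH^2(\cS\times_B\cS)$ and $\cS\to B$ is any family of surfaces with rational total space. Then Conjecture \ref{bloch} holds in general.
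\end{prop}

{\bf Proof.} Let $\Gamma\in CH^2(Y\times S)$ annihilate $H^{2,0}(S)$. We may suppose that $\dim Y\geq2$. Any $z\in CH_0(Y)_{alb}$ is supported on a smooth complete intersection surface in $Y$, which has the same Albanese variety as $Y$. So we may suppose that $Y$ is a surface. Choose a smooth connected projective surface with surjective morphisms $a$ to $Y$ and $b$ to $S$. The operator $b^*\Gamma_*a_*$ comes from a self-correspondence of this surface which annihilates its $2$-forms, and
$$b_*(b^*\Gamma_*a_*)a^*=(\deg a)(\deg b)\,\Gamma_*.$$
We are thus reduced to the case $Y=S$.

Take a general projection $S\to\mathbb{P}^2$ of degree $d\geq2$. Its monodromy group is the symmetric group $G=\mathfrak{S}_d$. Let $X$ be a $G$-equivariant smooth projective model of its Galois closure, with its morphism $\rho:X\to S$. Thus $S$ is birational to $X/H$, where $H=\mathfrak{S}_{d-1}$. Let $U\subset\mathbb{C}^d$ be the set of points with distinct coordinates, and put
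$$\cS=(X\times U)/G\longrightarrow B=U/G.$$
This is a family of surfaces isomorphic to $X$. Its total space is birational to a vector bundle over an open set of $X/G$. As $X/G$ is birational to $\mathbb{P}^2$, the variety $\cS$ is rational.

The cycle
$$\widetilde\Gamma=\sum_{g\in G}(g\times g)_*(\rho\times\rho)^*\Gamma$$
is invariant under the diagonal action of $G$. It is therefore the restriction to a fiber of a cycle on $\cS\times_B\cS=(X\times X\times U)/G$. It annihilates $H^{2,0}(X)$, so by hypothesis it annihilates $CH_0(X)_{alb}$.

It remains to recover $\Gamma_*$ from $\widetilde\Gamma_*$. The operator $c_g=\rho_*g_*\rho^*$ on $CH_0(S)_{alb}$ depends only on the double coset $HgH$, and there are two such cosets. For $g\in H$, it is multiplication by $|H|$. The sum $\sum_gc_g$ factors through $CH_0(\mathbb{P}^2)_{alb}=0$. Hence $c_g=-|H|/(d-1)$ for $g\notin H$. On $CH_0(S)_{alb}$ we obtain
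$$0=\rho_*\widetilde\Gamma_*\rho^*=\sum_{g\in G}c_g\,\Gamma_*\,c_{g^{-1}}=\frac{d\,|H|^3}{d-1}\,\Gamma_*,$$
so that $\Gamma_*=0$.
\cqfd

\end{document}
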